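\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[Laws and Cayley graphs]{A Lawless Group with the Cayley Graph of a Solvable Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group which is quasi-isometric to a solvable group need not satisfy any law. In fact, the $3$-step solvable group $\Z/2\Z\wr(\Z/2\Z\wr\Z)$ shares a Cayley graph with a group that satisfies no law and has infinite girth. A similar construction applies, up to bi-Lipschitz equivalence, to $\Z\wr(\Z\wr\Z)$. It follows that uniform amenability is not a quasi-isometry invariant.
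\end{abstract}

\maketitle

\section{Introduction}

Some laws of a finitely generated group can be recovered from its geometry. The best known instance is a consequence of Gromov's theorem on polynomial growth \cite{Gr}:
\begin{thm*}
A finitely generated group which is quasi-isometric to a nilpotent group is virtually nilpotent.
\end{thm*}

For the solvable laws this fails, as was discovered by Erschler (Dyubina) \cite{Dy}:
\begin{thm*}
There are finitely generated groups with isomorphic Cayley graphs, one of which is solvable while the other is not virtually solvable.
\end{thm*}

One such pair is $\Z/60\Z\wr\Z$ and $A_5\wr\Z$. The second group is not virtually solvable, but it does satisfy $[x,y]^{30}=1$, so one law has been exchanged for another. Moreover, the existence of a law, whichever it may be, has geometric consequences. Dru\c{t}u and Sapir \cite{DS} showed that if a finitely generated group satisfies a law and is not virtually cyclic, then none of its asymptotic cones has a cut point. This leads to the following problem.

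\begin{ques}\label{ques:main}
Is satisfying some law a quasi-isometry invariant of finitely generated amenable groups? In particular, must a group which is quasi-isometric to a solvable group satisfy a law?
\end{ques}

For polycyclic groups a positive answer follows from the recently announced quasi-isometric rigidity of that class \cite{Op}. In the other direction, Akhmedov \cite{Ak08} introduced perturbations of wreath products in order to disprove the quasi-isometry invariance of algebraic properties of this kind. As far as we know, that method needs a non-amenable base group, and Question~\ref{ques:main} has remained open. We answer it negatively, with an isomorphism of graphs in place of a quasi-isometry.

\begin{thm}\label{thm:main}
Let $p$ be a prime, and let $G=\Z/p\Z\wr(\Z/p\Z\wr\Z)$. There is a finitely generated group $\Gamma$ such that:
\begin{enumerate}
\item $G$ and $\Gamma$ have isomorphic Cayley graphs, with respect to suitable finite generating sets;
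\item $\Gamma$ satisfies no law;
\item $\Gamma$ has infinite girth.
\end{enumerate}
\end{thm}

The group $G$ is $3$-step solvable and satisfies $[x,y]^{p^2}=1$. For $p=2$ the common Cayley graph has degree $5$. Infinite girth means that $\Gamma$ has finite generating sets whose shortest relation is arbitrarily long (Definition~\ref{def:girth}). For non-cyclic groups this is strictly stronger than satisfying no law \cite{OS}.

\subsection{Moving the switches apart}

Our construction resembles an idea of Amir, Blachar, Gerasimova and Kozma \cite{ABGK}. They choose generators of $\F_2\wr\Z^5$ in which the two free generators of the lamp group act at distant sites. Switches at different sites commute, and as a result random walks satisfy the metabelian law with probability close to $1$, although the group satisfies no law. Thus whether one observes a law depends on where the non-commuting switches are placed. A similar effect appears, deterministically, in our construction.

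Take $p=2$. The lamplighter group $\Lambda=\Z/2\Z\wr\Z$ acts on a tree $T$ in which every vertex has one parent and two children. At each vertex there is a \emph{switch}, which exchanges the two subtrees below it. The switches are far from commuting: the group they generate contains every finite $2$-group. Now give each switch a site of its own, by representing it as a lamp at the corresponding vertex. The lamps commute, and together with $\Lambda$ they generate a solvable group.

The only difference between a lamp and a switch is that the switch also rearranges everything below it. This rearrangement is an automorphism of $T$, and it extends to an automorphism of a Cayley graph of $\Lambda$. A walker who sees only an unlabelled graph therefore cannot tell whether it took place. We turn this into a proof in \S\ref{sec:switches} and \S\ref{sec:cayley}.

In \S\ref{sec:girth} we use the idea in the opposite direction. We let the generators act also on a distant part of the tree, where their old switches have no effect, and there we make them behave like free generators. This gives infinite girth.

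\subsection{Additional results}

The construction works for a wider family of iterated wreath products (Theorem~\ref{thm:general}). In \S\ref{sec:cons} we deduce that the torsion-free solvable group $\Z\wr(\Z\wr\Z)$ is bi-Lipschitz equivalent to a group of infinite girth which satisfies no law. We also deduce that uniform amenability is not a quasi-isometry invariant. None of our examples is finitely presented.

\subsection{Related constructions}

The group generated by the switches is a wreath power in the sense of Hall \cite{Ha}. Recording the local permutations of a tree automorphism as a lamp configuration is a device used by Le Boudec \cite{LB} to construct simple groups sharing a Cayley graph with wreath products over virtually free groups. Proposition~\ref{prop:cayley} is an amenable relative of that construction. The description of a Cayley graph of $\Lambda$ by two trees is standard, see \cite{Wo}, and other lattices in its automorphism group are studied in \cite{CFK}. Placing generators at distant sites of a wreath product goes back to Neumann and Neumann \cite{NN}, and was applied to limits of marked groups and to girth by Bartholdi and Erschler \cite{BE}.

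\section{Preliminaries}

\subsection{Laws and girth}

A \textbf{law} of a group is a nontrivial element of a free group $\F_d$ which vanishes under every substitution of elements of the group. If a normal subgroup of index $m$ satisfies $w(x_1,\dots,x_d)$, then the whole group satisfies $w(x_1^m,\dots,x_d^m)$. Hence a group with no law has no finite index subgroup with a law.

The following notion was studied by Schleimer \cite{Sch} and Akhmedov \cite{Ak03}.

\begin{defn}\label{def:girth}
The \textbf{girth} of a tuple $(g_1,\dots,g_d)$ of group elements is the length of the shortest nontrivial reduced word $r\in\F_d$ with $r(g_1,\dots,g_d)=1$. The \textbf{girth} of a finitely generated group is the supremum of the girths of its finite generating tuples.
\end{defn}

We will use two classical facts.

\begin{fact}[{see \cite[6.1.9]{Ro}}]\label{f:resp}
For every prime $p$, free groups are residually finite $p$-groups.
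\end{fact}

\begin{fact}[Sabidussi \cite{Sa}]\label{f:sab}
Suppose that a group $\Gamma$ acts by automorphisms on a connected locally finite graph $Y$, freely and transitively on the vertices. Then $Y$ is isomorphic to a Cayley graph of $\Gamma$ with respect to a finite generating set.
\end{fact}

The generating set in Fact~\ref{f:sab} consists of the elements which move a fixed vertex to one of its neighbors.

\subsection{Wreath products}\label{sub:wreath}

For a group $B$ and a set $X$, let $\bigoplus_X B$ be the group of finitely supported functions $X\to B$. We write $b\delta_x$ for the function which equals $b$ at $x$ and is trivial elsewhere. A group acting on $X$ acts on $\bigoplus_X B$ by
$$g\cdot f=f\circ g^{-1}.$$
The \textbf{wreath product} $B\wr\Delta$ is $\left(\bigoplus_\Delta B\right)\rtimes\Delta$, where $\Delta$ acts on itself by left multiplication.

Suppose that $S_B$ is a finite symmetric generating set of $B$, and that $X$ is a locally finite Cayley graph of $\Delta$. The \textbf{standard Cayley graph} of $B\wr\Delta$ has vertices $(f,x)$, where $f\in\bigoplus_X B$ and $x\in X$, and edges
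\begin{equation}\label{eq:edges}
(f,x)\sim(f,x')\quad(x\sim x'),\qquad\qquad (f,x)\sim\big(f\,(b\delta_x),x\big)\quad(b\in S_B).
\end{equation}

\begin{lem}[\cite{Dy}]\label{lem:bilip}
If the finitely generated groups $B$ and $\Delta$ are bi-Lipschitz equivalent to $B'$ and $\Delta'$ respectively, then $B\wr\Delta$ is bi-Lipschitz equivalent to $B'\wr\Delta'$.
\end{lem}
\begin{proof}
Take bi-Lipschitz bijections $\varphi\colon B\to B'$ and $\psi\colon\Delta\to\Delta'$. After a translation we may assume that $\varphi(1)=1$. The bijection $(f,x)\mapsto(\varphi\circ f\circ\psi^{-1},\psi(x))$ sends the endpoints of each edge in \eqref{eq:edges} to points at bounded distance, and so does its inverse.
\end{proof}

\subsection{Notation}
From now on $p$ is a fixed prime, $A=\Z/p\Z$ is written additively, and $\Lambda=A\wr\Z$. Elements of $\Lambda$ are written as $(\eta,h)$, with $\eta\in\bigoplus_\Z A$ and $h\in\Z$. Groups act on the left, and edges of Cayley graphs correspond to multiplication on the right.

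\section{Switches on a tree}\label{sec:switches}

In this section we construct a group $H$ which contains $\Lambda$ and satisfies no law, and we identify $H/\Lambda$ with a set of lamp configurations.

Let $\Omega$ be the set of sequences $\xi\in A^\Z$ such that $\xi_i=0$ for all sufficiently negative~$i$. For $j\in\Z$ write $\xi|j=(\xi_i)_{i<j}$, and put
$$T_j=\set{\xi|j:\xi\in\Omega},\qquad T=\bigsqcup_{j\in\Z}T_j.$$
We call $T_j$ the $j$-th \textbf{level}, and call $\xi|(j+1)$ a \textbf{child} of $\xi|j$. This makes $T$ a tree in which every vertex has one parent and $p$ children. The \textbf{cylinder} of $v\in T_j$ is $[v]=\set{\xi\in\Omega:\xi|j=v}$.

An element $\lambda=(\eta,h)\in\Lambda$ acts on $\Omega$ and on $T$ by
$$(\lambda\xi)_i=\eta_i+\xi_{i-h},\qquad\lambda(\xi|j)=(\lambda\xi)|(j+h).$$
The action on $\Omega$ is faithful. For $f\in\bigoplus_T A$ we define $\pi_f\colon\Omega\to\Omega$ by
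\begin{equation}\label{eq:pi}
(\pi_f\xi)_i=\xi_i+f(\xi|i).
\end{equation}
Note that $\pi_f$ determines $f$. The switch at $v$ mentioned in the introduction is $\pi_{\delta_v}$.

\begin{lem}\label{lem:basic}
Let $f,f'\in\bigoplus_T A$ and $\lambda\in\Lambda$.
\begin{enumerate}
\item\label{it:bij} The map $\pi_f$ is a bijection, and induces an automorphism of $T$ which preserves each level.
\item\label{it:prod} We have $\pi_f\pi_{f'}=\pi_{f'+f\circ\pi_{f'}}$ and $\pi_f^{-1}=\pi_{-f\circ\pi_f^{-1}}$.
\item\label{it:conj} We have $\lambda\pi_f\lambda^{-1}=\pi_{f\circ\lambda^{-1}}$.
\item\label{it:far} There is $R$ such that $\pi_f$ fixes every $\xi$ which has a nonzero coordinate of index less than $-R$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $f$ vanishes on all sufficiently negative levels. Hence, given $\zeta\in\Omega$, the equations $\xi_i=\zeta_i-f(\xi|i)$ can be solved successively, and have a unique solution $\xi\in\Omega$. They also show that $\xi|j$ and $\zeta|j$ determine each other. This proves \eqref{it:bij}.

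For \eqref{it:prod}, we compute
$$(\pi_f\pi_{f'}\xi)_i=\xi_i+f'(\xi|i)+f\big(\pi_{f'}(\xi|i)\big).$$
This is the product formula, and the formula for the inverse follows from it. For \eqref{it:conj}, write $\lambda=(\eta,h)$. Then
$$(\lambda\pi_f\lambda^{-1}\xi)_i=\eta_i+(\lambda^{-1}\xi)_{i-h}+f\big((\lambda^{-1}\xi)|(i-h)\big)=\xi_i+f\big(\lambda^{-1}(\xi|i)\big).$$

Finally, choose $R$ so that every vertex of $\supp f$ has level greater than $-R$ and has no nonzero coordinate of index less than $-R$. If $\xi$ is as in \eqref{it:far}, then no $\xi|i$ lies in $\supp f$, so $\pi_f\xi=\xi$.
\end{proof}

By the lemma, $W=\set{\pi_f:f\in\bigoplus_T A}$ is a group of permutations of $\Omega$ normalized by $\Lambda$. Moreover, $W\cap\Lambda=1$. Indeed, an element of the intersection preserves levels, so it has the form $(\eta,0)$, and it has a fixed point in $\Omega$, so $\eta=0$. We define
$$H=W\rtimes\Lambda\le\Sym(\Omega).$$
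For $g=w\lambda\in H$ with $w\in W$ and $\lambda=(\eta,h)$, we write $\bar g=\lambda$ and call $h$ the \textbf{height} of $g$. Both maps are homomorphisms. The element $g$ maps $T_j$ onto $T_{j+h}$ and takes children to children.

\begin{lem}\label{lem:cocycle}
Define $c\colon H\to\bigoplus_T A$ by $c(\pi_f\lambda)=f\circ\pi_f^{-1}$. Then $c$ is onto, $c^{-1}(0)=\Lambda$, and
\begin{equation}\label{eq:cocycle}
c(gg')=c(g)+g\cdot c(g')\qquad\text{for all }g,g'\in H.
\end{equation}
\end{lem}
\begin{proof}
The inverse formula in Lemma~\ref{lem:basic} says that $w^{-1}=\pi_{-c(w)}$ for $w\in W$. Hence $c$ restricts to a bijection from $W$ onto $\bigoplus_T A$ which sends $1$ to $0$. This gives the first two claims.

By the product formula,
$$c(\pi_f\pi_{f'})=(f'+f\circ\pi_{f'})\circ\pi_{f'}^{-1}\circ\pi_f^{-1}=\pi_f\cdot c(\pi_{f'})+c(\pi_f),$$
so \eqref{eq:cocycle} holds on $W$. By the conjugation formula,
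$$c(\lambda\pi_f\lambda^{-1})=f\circ\pi_f^{-1}\circ\lambda^{-1}=\lambda\cdot c(\pi_f).$$
Therefore, for $g=w\lambda$ and $g'=w'\lambda'$,
$$c(gg')=c(w\,\lambda w'\lambda^{-1})=c(w)+w\lambda\cdot c(w')=c(g)+g\cdot c(g'),$$
as required.
\end{proof}

For $v\in T$, let $W_v$ be the set of those $\pi_f$ for which $f$ is supported on $v$ and its descendants. Such a map preserves $[v]$ and is the identity outside it. By Lemma~\ref{lem:basic}\eqref{it:prod}, $W_v$ is a subgroup of $W$.

\begin{lem}\label{lem:lawless}
The group $W_v$ contains a copy of every finite $p$-group. Consequently, for any finite set of nontrivial elements of $\F_d$ there is a homomorphism $\F_d\to W_v$ which kills none of them. In particular, $H$ satisfies no law.
\end{lem}
\begin{proof}
Consider the maps $\pi_f\in W_v$ with $f$ supported at distance less than $n$ from~$v$. They form a group of order $p^{1+p+\dots+p^{n-1}}$, which acts faithfully on the $p^n$ descendants of $v$ at distance $n$. This order is the $p$-part of $(p^n)!$, so the group is a Sylow $p$-subgroup of $\Sym(p^n)$. It therefore contains a copy of every group of order~$p^n$. The rest follows from Fact~\ref{f:resp}.
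\end{proof}

\section{Isomorphic Cayley graphs}\label{sec:cayley}

Our aim in this section is the following proposition. For Theorem~\ref{thm:main} one only needs the case where $B=A$ and $D$ is trivial.

\begin{prop}\label{prop:cayley}
Let $B$ and $D$ be finitely generated groups, and suppose that there is an epimorphism $\chi\colon B\to A$. Put $\Delta=(D\times A)\wr\Z$. Then $B\wr\Delta$ shares a Cayley graph with a finitely generated group which maps onto $H$.
\end{prop}

We first make the switches act on a Cayley graph of $\Delta$, and then couple them to the lamps.

\subsection{The base graph}

Let $T'_j$ be the set of finitely supported sequences $u=(u_i)_{i\ge j}$ in $A$. For $u\in T'_j$, let $u^-\in T'_{j+1}$ be obtained by deleting the entry $u_j$. The group $\Lambda$ acts on $\bigsqcup_j T'_j$ by
$$(\eta,h)u=(\eta_i+u_{i-h})_{i\ge j+h},$$
and this action commutes with $u\mapsto u^-$.

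Let $H$ act on $\bigoplus_\Z D$ by shifts, an element of height $h$ acting by $(g\cdot d)_i=d_{i-h}$. Put
$$E=\Big(\bigoplus\nolimits_\Z D\Big)\rtimes H.$$
Then $\Delta=\left(\bigoplus_\Z D\right)\rtimes\Lambda$ is the preimage of $\Lambda$ under the projection $E\to H$.

We identify $(d,(\eta,j))\in\Delta$ with the triple $\big(d,\ \eta|j,\ (\eta_i)_{i\ge j}\big)$. This identifies $\Delta$ with the set
$$X=\bigsqcup_{j\in\Z}\Big(\bigoplus\nolimits_\Z D\Big)\times T_j\times T'_j.$$
Fix a finite symmetric generating set $S_D$ of $D$. We view $X$ as the Cayley graph of $\Delta$ with respect to the elements $(\varepsilon\delta_0,1)\in\Lambda$ for $\varepsilon\in A$, their inverses, and the elements $s\delta_0$ for $s\in S_D$. The edges of $X$ are then of two kinds. For $v\in T_j$ and $u\in T'_j$, they are
\begin{align}
(d,v,u)&\sim(d,v',u^-)&&\text{for each child $v'$ of $v$},\label{eq:move}\\
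(d,v,u)&\sim\big(d\,(s\delta_j),v,u\big)&&\text{for each }s\in S_D.\label{eq:dlamp}
\end{align}

\begin{lem}\label{lem:action}
The formula
$$(e,g)(d,v,u)=\big(e\,(g\cdot d),\ gv,\ \bar gu\big)$$
defines an action of $E$ on $X$ by graph automorphisms. Its restriction to $\Delta$ is the action by left multiplication.
\end{lem}
\begin{proof}
The formula is an action in each of the three coordinates. If $g$ has height $h$, then $gv\in T_{j+h}$ and $\bar gu\in T'_{j+h}$, so $X$ is preserved. Edges of the form \eqref{eq:move} are preserved because $g$ takes children to children and $\bar g$ commutes with $u\mapsto u^-$. Edges of the form \eqref{eq:dlamp} are preserved because $g\cdot(s\delta_j)=s\delta_{j+h}$. For $g\in\Lambda$ the formula is the multiplication rule of $\Delta$, with the $A$-valued configuration cut in two at the position of the lamplighter.
\end{proof}

\subsection{Coupling the lamps to the switches}

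We let $E$ act on $T$ through $H$, and regard $c$ as a function on $E$ in the same way. By Lemma~\ref{lem:cocycle}, the map $c\colon E\to\bigoplus_T A$ is onto, satisfies \eqref{eq:cocycle}, and vanishes exactly on $\Delta$.

\begin{proof}[Proof of Proposition~\ref{prop:cayley}]
Let $Y$ be the standard Cayley graph of $B\wr\Delta$ built from~$X$. The group $\left(\bigoplus_X B\right)\rtimes E$ acts on the vertices of $Y$ by
$$(k,g)(f,x)=\big(k\,(g\cdot f),\ gx\big).$$
This action preserves both kinds of edges in \eqref{eq:edges}: the first by Lemma~\ref{lem:action}, and the second because $g\cdot(b\delta_x)=b\delta_{gx}$.

The projection $\tau\colon X\to T$, $\tau(d,v,u)=v$, is onto and $E$-equivariant. Since $A$ is abelian, the map
$$q\colon\bigoplus\nolimits_X B\to\bigoplus\nolimits_T A,\qquad q(k)(v)=\sum_{x\in\tau^{-1}(v)}\chi(k(x)),$$
is an $E$-equivariant epimorphism. Define
$$\Gamma=\set{(k,g)\in\Big(\bigoplus\nolimits_X B\Big)\rtimes E\ :\ q(k)=c(g)}.$$
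By \eqref{eq:cocycle}, the set $\set{(c(g),g):g\in E}$ is a subgroup of $\left(\bigoplus_T A\right)\rtimes E$. The set $\Gamma$ is its preimage under the homomorphism $(k,g)\mapsto(q(k),g)$, so $\Gamma$ is a group. As $q$ is onto, $\Gamma$ maps onto $E$, and hence onto $H$.

Let $x_0\in X$ be the identity of $\Delta$, and let $y_0=(\mathbf 1,x_0)$, where $\mathbf 1$ is the trivial configuration. Then $(k,g)y_0=(k,gx_0)$. We claim that every vertex $(f,x)$ of $Y$ is the image of $y_0$ under exactly one element of $\Gamma$. Such an element must be $(f,g)$, where
$$c(g)=q(f)\qquad\text{and}\qquad gx_0=x.$$
Since $c$ is onto, the first equation has a solution $g_0$. By \eqref{eq:cocycle}, $c(g_0g')=c(g_0)$ if and only if $c(g')=0$, so the set of all its solutions is the coset $g_0\Delta$. As $\Delta$ acts freely and transitively on $X$, exactly one element of this coset solves the second equation.

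Thus $\Gamma$ acts freely and transitively on the vertices of $Y$. By Fact~\ref{f:sab}, $Y$ is a Cayley graph of $\Gamma$ with respect to a finite generating set.
\end{proof}

\section{Generating sets of large girth}\label{sec:girth}

In this section we prove the following.

\begin{prop}\label{prop:girth}
Let $\Gamma$ be a $k$-generated group with an epimorphism $\rho\colon\Gamma\to H$. Then for every $L\ge1$ there is a generating $(k+2)$-tuple of $\Gamma$ with girth greater than~$L$.
\end{prop}

We begin with a standard observation about free groups.

\begin{lem}\label{lem:free}
Let $N>L$, and let $\theta\colon\F(a,b,z_1,\dots,z_k)\to\F(a,b)$ be the homomorphism which fixes $a$ and $b$ and sends $z_i$ to $b^{iN}ab^{-iN}$. Then $\theta(r)\ne1$ for every nontrivial reduced word $r$ of length at most $L$.
\end{lem}
\begin{proof}
Write $r=r_0z_{i_1}^{e_1}r_1\cdots z_{i_m}^{e_m}r_m$, where $r_j\in\F(a,b)$, $e_j\ne0$, and $r_j\ne1$ whenever $i_j=i_{j+1}$. We may assume that $m\ge1$. Setting $i_0=i_{m+1}=0$, we have
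$$\theta(r)=t_0a^{e_1}t_1\cdots a^{e_m}t_m,\qquad t_j=b^{-i_jN}r_jb^{i_{j+1}N}.$$
Each $r_j$ has length less than $N$. Hence, if $r_j$ is a power of $b$, then $t_j$ is a nonzero power of $b$. Otherwise, the reduced form of $t_j$ begins with $b^{-1}$ when $j>0$, and ends with $b$ when $j<m$. In both cases there is no cancellation between $t_j$ and the adjacent powers of $a$, so $\theta(r)\ne1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:girth}]
Let $s_1,\dots,s_k$ generate $\Gamma$, and write $\rho(s_i)=w_i\lambda_i$ with $w_i\in W$ and $\lambda_i\in\Lambda$. Let $P\subset\Lambda$ be the set of products of at most $L$ of the elements $\lambda_i^{\pm1}$, including the empty product. Choose $R\ge1$ so that Lemma~\ref{lem:basic}\eqref{it:far} holds for every $w_i$, and so that every $(\eta,h)\in P$ satisfies $|h|\le R$ and $\supp\eta\subseteq[-R,R]$.

We first choose a distant site. Let $\xi=\delta_{-3R}\in\Omega$, and let $v=\xi|(2R+1)$. For $\lambda=(\eta,h)\in P$ we have
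$$\lambda\xi=\delta_{h-3R}+\eta,\qquad\text{where }h-3R<-R.$$
This sequence determines $h$, through its leftmost nonzero coordinate, and hence also $\eta$. Its support is contained in $(-\infty,R]$, while $\lambda v$ has level at least $R+1$. We conclude that:
\begin{enumerate}
\item[(i)] the cylinders $[\lambda v]$, $\lambda\in P$, are pairwise disjoint;
\item[(ii)] every $w_i$ fixes all of these cylinders pointwise.
\end{enumerate}
For $\alpha\in W_v$ put $\widehat\alpha=\prod_{\lambda\in P}\lambda\alpha\lambda^{-1}\in W$. By (i) the factors have disjoint supports. So $\alpha\mapsto\widehat\alpha$ is a homomorphism, and
\begin{equation}\label{eq:hat}
\widehat\alpha\,\lambda\zeta=\lambda\,\alpha\zeta\qquad\text{for all }\lambda\in P,\ \zeta\in[v].
\end{equation}

Next we choose the generators. Let $N=L+1$. By Lemmas~\ref{lem:lawless} and~\ref{lem:free} there are $\alpha,\beta\in W_v$ such that, writing $\alpha_i=\beta^{iN}\alpha\beta^{-iN}$, the tuple $(\alpha,\beta,\alpha_1,\dots,\alpha_k)$ has girth greater than $L$. Take $a,b\in\Gamma$ with $\rho(a)=\widehat\alpha$ and $\rho(b)=\widehat\beta$, and let
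$$S=(a,b,z_1,\dots,z_k),\qquad z_i=b^{iN}ab^{-iN}s_i.$$
Each $s_i$ is a word in $S$, so $S$ generates $\Gamma$. Note that $\rho(z_i)=\widehat\alpha_iw_i\lambda_i$.

For a word $r$ of length at most $L$ in $k+2$ letters, write
$$\lambda_r=r(1,1,\lambda_1,\dots,\lambda_k)\in P,\qquad\alpha_r=r(\alpha,\beta,\alpha_1,\dots,\alpha_k)\in W_v.$$
We claim that
\begin{equation}\label{eq:word}
\rho(r(S))\,\zeta=\lambda_r\alpha_r\zeta\qquad\text{for all }\zeta\in[v].
\end{equation}
We use induction on the length of $r$, adding letters on the left. For the letters $a^{\pm1}$ and $b^{\pm1}$ the induction step is \eqref{eq:hat}. For the remaining letters, let $\zeta'\in[v]$ and let $\lambda$ be a product of fewer than $L$ of the $\lambda_j^{\pm1}$. Then (ii) and \eqref{eq:hat} give
$$\widehat\alpha_iw_i\lambda_i\,(\lambda\zeta')=\lambda_i\lambda\,\alpha_i\zeta',\qquad
\lambda_i^{-1}w_i^{-1}\widehat\alpha_i^{-1}\,(\lambda\zeta')=\lambda_i^{-1}\lambda\,\alpha_i^{-1}\zeta'.$$
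These are the induction steps for $z_i$ and $z_i^{-1}$, so \eqref{eq:word} is proved.

Suppose now that $r$ is a reduced word of length at most $L$ with $r(S)=1$. By \eqref{eq:word} the cylinders $[v]$ and $[\lambda_rv]$ intersect, so $\lambda_r=1$ by (i). Then \eqref{eq:word} says that $\alpha_r$ fixes $[v]$ pointwise, so $\alpha_r=1$. By the choice of $\alpha$ and $\beta$, the word $r$ is trivial.
\end{proof}

\section{Iterated wreath products}\label{sec:cons}

We can now combine the previous sections.

\begin{thm}\label{thm:general}
Let $B$ and $D$ be finitely generated groups, and suppose that $B$ maps onto $\Z/p\Z$. Then $B\wr\big((D\times\Z/p\Z)\wr\Z\big)$ shares a Cayley graph with a finitely generated group which satisfies no law and has infinite girth.
\end{thm}
\begin{proof}
Let $\Gamma$ be the group given by Proposition~\ref{prop:cayley}. It maps onto $H$, so it satisfies no law by Lemma~\ref{lem:lawless}, and it has infinite girth by Proposition~\ref{prop:girth}.
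\end{proof}

Theorem~\ref{thm:main} is the case $B=\Z/p\Z$, $D=1$.

\begin{cor}
The group $\Z\wr(\Z\wr\Z)$ is bi-Lipschitz equivalent to a finitely generated group which satisfies no law and has infinite girth.
\end{cor}
\begin{proof}
The map $n\mapsto(\lfloor n/2\rfloor,\,n\bmod2)$ is a bi-Lipschitz bijection from $\Z$ to $\Z\times\Z/2\Z$. By two applications of Lemma~\ref{lem:bilip}, the group $\Z\wr(\Z\wr\Z)$ is bi-Lipschitz equivalent to $\Z\wr\big((\Z\times\Z/2\Z)\wr\Z\big)$. Now apply Theorem~\ref{thm:general} with $B=D=\Z$ and $p=2$.
\end{proof}

A group is \textbf{uniformly amenable} if for every $n$ and $\varepsilon>0$ there is $M$ with the following property: for every $n$-element subset $K$ there is a nonempty set $F$ with $|F|\le M$ and $|gF\,\triangle\,F|\le\varepsilon|F|$ for all $g\in K$. Keller \cite{Ke} proved that solvable groups are uniformly amenable, and that every uniformly amenable group satisfies a law.

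\begin{cor}
None of the following properties is a quasi-isometry invariant of finitely generated amenable groups:
\begin{enumerate}
\item satisfying a law;
\item having finite girth;
\item being uniformly amenable.
\end{enumerate}
\end{cor}
\begin{proof}
Let $G$ and $\Gamma$ be as in Theorem~\ref{thm:main}. The group $G$ is solvable, hence uniformly amenable, and $\Gamma$ is amenable since it has the same Cayley graph. The kernel of the natural map $G\to\Z$ is an extension of one group of exponent $p$ by another, so $G$ satisfies $[x,y]^{p^2}=1$. As $G$ is not cyclic, each of its generating tuples has at least two entries, and so its girth is at most $4p^2$. Thus $G$ has all three properties. By Theorem~\ref{thm:main} and Keller's theorem, $\Gamma$ has none of them.
\end{proof}

\section{Open questions}

By Gromov's theorem, the $3$-step solvable group in Theorem~\ref{thm:main} cannot be replaced by an abelian one. This leaves a single case.

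\begin{ques}
Does every group which is quasi-isometric to a finitely generated metabelian group satisfy a law?
\end{ques}

Our solvable groups are wreath products over infinite groups, and so neither they nor the groups quasi-isometric to them are finitely presented.

\begin{ques}
Is satisfying a law a quasi-isometry invariant of finitely presented groups?
\end{ques}

Finally, the construction relies on an element of infinite order which shifts the levels of the tree, and so it does not apply to power laws.

\begin{ques}
Does every group which is quasi-isometric to a finitely generated group of finite exponent satisfy a law?
\end{ques}

\end{document}
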